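\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, mathrsfs, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Graded Betti numbers of curves projected from a point}
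\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C \subseteq \nP^r$ be a linearly normal smooth complex curve of genus $g$ and degree $d \geq 2g+3$, and let $X_v$ be its isomorphic projection from a point $v$. The dependence of the Betti table of $X_v$ on $v$ is understood for $g=0$, whereas earlier results in positive genus mainly concern the initial linear part of the resolution. We find closed formulas for $\kappa_{p,2}(X_v)$ and $\kappa_{p+1,1}(X_v)$ in the range $p \leq d-2g-3$. They hold on every curve, for a general center and for general centers of small secant rank. The syzygies of weight two are described by the scheme of secant spaces through $v$, and also by the rank two bundle with extension class $v$. For elliptic curves we obtain the whole Betti table for every center. In contrast with the rational case, it is not always determined by the secant rank.
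\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $C \subseteq \nP^r$ be a smooth complex curve of genus $g$, embedded by the complete linear system of a line bundle $L$ of degree $d \geq 2g+3$, so that $r=d-g$. The \emph{rank} $\rk(v)$ of a point $v \in \nP^r$ is the least degree of an effective divisor $\xi$ on $C$ whose linear span $\langle \xi \rangle$ contains $v$. If $\rk(v) \geq 3$, then projection from $v$ maps $C$ isomorphically onto a curve $X_v \subseteq \nP^{r-1}$. We write
$$
\kappa_{p,q}(X_v):=\dim K_{p,q}(X_v)
$$
for the number of minimal $p$-th syzygies of degree $p+q$ of the homogeneous coordinate ring of $X_v$. Apart from $\kappa_{0,0}=1$, only the weights $q=1,2$ occur, and
\begin{equation}\label{eq:difference}
\kappa_{p+1,1}(X_v)-\kappa_{p,2}(X_v)=(r+1)\binom{r-1}{p+1}-d\binom{r-2}{p}-\binom{r+1}{p+2}~~\text{ for $p \geq 0$}.
\end{equation}
For $C$ itself, Green \cite[Theorem 4.a.1]{Green84} proved that $K_{p,2}(C,L)=0$ for $p \leq d-2g-1$, so the Betti numbers in this range depend only on $d$ and $g$. After projection the situation is quite different. A divisor of degree $p+2$ whose span contains $v$ becomes a $(p+2)$-secant $p$-plane of $X_v$, and by Eisenbud--Green--Hulek--Popescu \cite[Theorem 1.1]{EGHP05} such a plane prevents the resolution from being linear for $p$ steps. Once $2p+3 \geq r$, these planes exist for every center.

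\medskip

This raises the problem of determining the Betti table of $X_v$ from the position of $v$. For $g=0$ it was taken up by Hoa \cite{Hoa93}. Park \cite{Park07} showed that the table depends only on $\rk(v)$, and Lee--Park \cite{LP16} made the dependence explicit. General results on equations and syzygies of projected varieties were obtained by Kwak--Park \cite{KP05} and Ahn--Kwak \cite{AK11}. In positive genus, Lee--Park \cite{LP13} proved that the first few syzygies are linear for a sufficiently general center, and Han--Park \cite{HP26} recently related the number of linear steps to $\rk(v)$ for elliptic curves. Projections of canonical and paracanonical curves were studied by Li \cite{Li24}. To our knowledge, the Betti numbers past the linear part have not been computed for any $g \geq 1$, even when $v$ is general. Our first theorem does this for a general center, with no assumption on the curve.

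\begin{theorem}\label{thm:main1}
If $v \in \nP^r$ is general, then
$$
\kappa_{p,2}(X_v)=\sum_{j=0}^{g}\binom{g}{j}\binom{p+2-j}{2p+3-r}~~\text{ for $0 \leq p \leq d-2g-3$}.
$$
\end{theorem}

Here a binomial coefficient with negative lower entry is zero. For instance, if $r$ is odd and $d \geq 3g+3$, then the first nonzero Betti number of weight two is $\kappa_{(r-3)/2,2}(X_v)=2^g$. This is Segre's number of minimal sections of a general ruled surface (see \cite{Ghione81}), and the next theorem explains the coincidence. The divisors $\xi$ of degree $n$ with $v \in \langle \xi \rangle$ form a subscheme $Z_n(v)$ of the symmetric product $C_n$, of expected dimension $2n-r-1$. Let $N_{n,L}$ be the determinant of the tautological bundle of $L$ on $C_n$ (see Subsection \ref{subsec:symmetric}).

\begin{theorem}\label{thm:main2}
Let $\rk(v) \geq 3$ and $0 \leq p \leq d-2g-3$. Assume that $Z:=Z_{p+2}(v)$ is finite (possibly empty) or has the expected dimension $2p+3-r$. Then
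$$
K_{p,2}(X_v) \cong H^0(Z, N_{p+2,L}|_Z).
$$
In the first case $\kappa_{p,2}(X_v)$ is the length of $Z$, and in the second it is given by the formula of Theorem \ref{thm:main1}.
\end{theorem}

When $v$ has small rank, the schemes $Z_n(v)$ have excess dimension, and a different formula takes over.

\begin{theorem}\label{thm:main3}
Let $k:=\rk(v) \geq 3$, and let $\xi$ be an effective divisor of degree $k$ with $v \in \langle \xi \rangle$. Assume the following:
\begin{enumerate}
\item $H^1(C, L \otimes \omega_C^{-1}(-2\xi))=0$.
\item Either $h^0(C, \sO_C(\xi)) \leq 2$ or $H^1(C, \sO_C(\xi))=0$.
\end{enumerate}
Then
$$
\kappa_{p,2}(X_v)=\sum_{j=0}^{g}\binom{g}{j}\binom{\max\{p+2-j,\ d-2g-k+1\}}{r-p-1-j}~~\text{ for $0 \leq p \leq d-2g-3$}.
$$
\end{theorem}

Condition $(1)$ is automatic for $2k \leq d-4g+3$, and condition $(2)$ holds for general $\xi$. In genus one, these results lead to a complete solution of the problem. To state it, recall that $v$ determines a nonsplit extension
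\begin{equation}\label{eq:extension}
0 \longrightarrow \omega_C \longrightarrow \sE_v \longrightarrow L \longrightarrow 0
\end{equation}
through the identification $H^0(C,L)^{\vee}=H^1(C, \omega_C \otimes L^{-1})$.

\begin{corollary}\label{cor:elliptic}
Let $g=1$, $d \geq 5$, and $k:=\rk(v) \geq 3$. For $2 \leq n \leq d-3$, we have
$$
\kappa_{n-2,2}(X_v)=\begin{cases}
\displaystyle \binom{d-k}{n-k} & \text{if $n<d-k$}\\[10pt]
\displaystyle \frac{d}{n}\binom{n}{d-n} & \text{if $n \geq d-k$},
\end{cases}
$$
with a single exception: if $\sE_v \cong G \oplus G$ for a line bundle $G$, then $\kappa_{d/2-2,2}(X_v)$ is $d/2+1$ rather than $2$. Moreover, $\kappa_{p,1}(X_v)=0$ for $p \geq d-3$. Together with \eqref{eq:difference}, this gives the whole Betti table of $X_v$.
\end{corollary}

The exception occurs for every even $d \geq 6$, so Park's theorem that the rank determines the Betti table does not extend to elliptic curves. For $g \geq 2$ our answer is not complete. We do not determine $\kappa_{p,2}(X_v)$ for the last $g+2$ values $d-2g-2 \leq p \leq r-1$, where the formula of Theorem \ref{thm:main1} can fail (see Remark \ref{rem:range}). For the special centers not covered by Theorems \ref{thm:main2} and \ref{thm:main3}, we describe $K_{p,2}(X_v)$ in terms of $\sE_v$ (see Proposition \ref{prop:ranktwo}) but have no closed formula.

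\medskip

Let us outline the proofs. As in the work of Voisin \cite{Voisin02} and Ein--Lazarsfeld \cite{EL15}, we transfer the Koszul cohomology to a symmetric product. The scheme $Z_{p+2}(v)$ is the zero scheme of a section of a vector bundle on $C_{p+2}$, and we show that $K_{p,2}(X_v)$ is the zeroth hypercohomology of the Koszul complex of this section, twisted by $N_{p+2,L}$. The vanishing needed for this has to hold for $p$ almost as large as $r$. By Serre duality we turn it into a statement about $H^0$ and $H^1$ (Proposition \ref{prop:vanishing}), which rests on the fact that special divisors with three sections have codimension at least two. The same statement expresses $K_{p,2}(X_v)$ through $\sE_v$. In the situation of Theorem \ref{thm:main3} this bundle splits, and we compute the resulting summands with the technique of Lee--Li--Park \cite{LLP26}: resolve by a complex of Buchsbaum--Rim type, and use their vanishing theorem to reduce to an Euler characteristic.

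\medskip

Section \ref{sec:prelim} contains notation and standard facts. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Section \ref{sec:secant}, and Theorem \ref{thm:main3} and Corollary \ref{cor:elliptic} in Section \ref{sec:ranktwo}.

\section{Preliminaries}\label{sec:prelim}

\noindent We keep $C, L, g, d, r$ as in the introduction and put $V:=H^0(C,L)$. The center $v$ always has rank at least $3$. We regard it as a nonzero linear form on $V$, so that $v \in \langle \xi \rangle$ means that $v$ vanishes on $H^0(C, L(-\xi))$. Given $0 \leq p \leq d-2g-3$, we set
\begin{equation}\label{eq:ns}
n:=p+2~~\text{ and }~~s:=r-p-1,~~\text{ so that }~~n+s=r+1,~~n \geq 2,~~s \geq g+2.
\end{equation}

\subsection{Koszul cohomology}\label{subsec:koszul}
Let $W:=\ker v \subseteq V$. For a graded $\Sym W$-module $R$, the group $K_{p,q}(R)$ is the homology of
$$
\wedge^{p+1}W \otimes R_{q-1} \longrightarrow \wedge^p W \otimes R_q \longrightarrow \wedge^{p-1}W \otimes R_{q+1}.
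$$
We apply this to the modules
$$
R:=\bigoplus_{m \geq 0}H^0(C, L^m)~~\text{ and }~~R_v:=\nC \oplus W \oplus \bigoplus_{m \geq 2}H^0(C,L^m).
$$
We will see in the proof of Theorem \ref{thm:main2} that $R_v$ is the homogeneous coordinate ring of $X_v$. Let $M_L$ and $M_W$ be the kernels of $V \otimes \sO_C \to L$ and $W \otimes \sO_C \to L$. They are vector bundles of ranks $r$ and $r-1$, both with determinant $L^{-1}$. Since $H^1(C,L)=0$, we have
$$
K_{p+1,1}(R)=H^0(C, \wedge^{p+1}M_W \otimes L)/\wedge^{p+2}W~~\text{ and }~~K_{p,2}(R)=H^1(C, \wedge^{p+1}M_W \otimes L)
$$
for $p \geq 0$. For the same reason $R$ is $2$-regular. As $R/R_v=\nC(-1)$, it follows that $K_{p,q}(R_v)=0$ for $q \geq 3$, and there is an exact sequence
\begin{equation}\label{eq:les}
0 \to K_{p+1,1}(R_v) \to K_{p+1,1}(R) \xrightarrow{\,1 \otimes v\,} \wedge^{p+1}W \to K_{p,2}(R_v) \to K_{p,2}(R) \to 0.
\end{equation}
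Riemann--Roch for $\wedge^{p+1}M_W \otimes L$ now gives \eqref{eq:difference} for $R_v$.

\subsection{Symmetric products}\label{subsec:symmetric}
The facts in this subsection are standard; see \cite{ACGH85, ENP20, NP24}. Let $C_l$ be the $l$-th symmetric product of $C$, with $C_0$ a point. A line bundle $B$ on $C$ gives a tautological bundle $E_{l,B}$ on $C_l$, whose fiber at $\zeta$ is $H^0(\zeta, B|_{\zeta})$. We put $N_{l,B}:=\det E_{l,B}$, and let $S_{l,B}$ be the descent of $B^{\boxtimes l}$ to $C_l$. Local sections of $N_{l,B}$ and $S_{l,B}$ are, respectively, the alternating and the symmetric local sections of $B^{\boxtimes l}$. We have $N_{l,\omega_C}=\omega_{C_l}$, $N_{l,B} \otimes S_{l,A}=N_{l,B \otimes A}$, and
\begin{equation}\label{eq:kunneth}
H^i(C_l, N_{l,B})=\wedge^{l-i}H^0(C,B) \otimes S^iH^1(C,B).
\end{equation}

Let $D_{j,l} \subseteq C_j \times C_l$ be the reduced divisor of pairs having a point in common, and define
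$$
\sN_{j,l}(B,B'):=(N_{j,B} \boxtimes N_{l,B'})(-D_{j,l}).
$$
Its local sections are those of $B^{\boxtimes j} \boxtimes B'^{\boxtimes l}$ which are alternating in each of the two groups of variables and vanish on all diagonals of $C^{j+l}$. Its restriction to $C_j \times \{\zeta\}$ is $N_{j,B(-\zeta)}$. For $j \geq 1$, its direct image on $C_l$ is $\sF_{l,B}^j \otimes N_{l,B'}$, where
\begin{equation}\label{eq:F}
\sF_{l,B}^j:=\ker\big(\wedge^jH^0(C,B) \otimes \sO_{C_l} \longrightarrow \wedge^{j-1}H^0(C,B) \otimes E_{l,B}\big).
\end{equation}
Suppose that $\deg B-l \geq 2g-1$. Then $H^0(C,B) \otimes \sO_{C_l} \to E_{l,B}$ is surjective, its kernel $M_{l,B}$ is a vector bundle with determinant $N_{l,B}^{-1}$, and $\sF_{l,B}^j=\wedge^jM_{l,B}$. The higher direct images vanish by \eqref{eq:kunneth}, so
\begin{equation}\label{eq:push}
H^i(C_j \times C_l, \sN_{j,l}(B,B'))=H^i(C_l, \wedge^jM_{l,B} \otimes N_{l,B'}).
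\end{equation}
The same holds with the roles of the two factors exchanged.

For $n$ as in \eqref{eq:ns}, we have $d-n \geq 2g+1$, so $M_{n,L}$ is a vector bundle of rank $s$. We define $Z_n(v) \subseteq C_n$ to be the zero scheme of the composition
\begin{equation}\label{eq:cosection}
M_{n,L} \longrightarrow V \otimes \sO_{C_n} \xrightarrow{~v~} \sO_{C_n}.
\end{equation}
Its expected dimension is $n-s=2p+3-r$.

\subsection{Special divisors}\label{subsec:special}
A divisor $\zeta$ is special if $H^1(C, \sO_C(\zeta)) \neq 0$. We abbreviate $h^0(C, \sO_C(\zeta))$ to $h^0(\zeta)$. The following elementary estimate is all that we need from Brill--Noether theory.

\begin{lemma}\label{lem:special}
Let $\xi \geq 0$ be a divisor on $C$, and let $c \geq 0$. The set of $\zeta \in C_l$ such that $\xi+\zeta$ is special and $h^0(\xi+\zeta) \geq h^0(\xi)+c$ has codimension at least $c$.
\end{lemma}

\begin{proof}
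Write $\zeta=x_1+\cdots+x_l$, and add the points to $\xi$ one at a time. By Riemann--Roch, $h^0$ increases at the $i$-th step exactly when $x_i$ is a base point of $\lvert K_C-\xi-x_1-\cdots-x_{i-1} \rvert$. This linear system is nonempty, so at such a step the earlier points leave only finitely many choices for $x_i$. There are at least $c$ such steps.
\end{proof}

\subsection{Complexes of Buchsbaum--Rim type}\label{subsec:BR}
We will have to resolve the sheaves \eqref{eq:F} when the degeneracy locus is larger than expected. The following form of the usual exactness criterion allows this.

\begin{lemma}\label{lem:BR}
Let $\varphi \colon H \otimes \sO_Y \to E$ be a map of vector bundles on a smooth variety $Y$, where $\dim H=b$ and $E$ has rank $l$. Let $1 \leq t \leq b-l$ and $m:=b-l-t$. If $\varphi$ is surjective outside a closed subset of codimension at least $m+2$, then the kernel of $\wedge^tH \otimes \sO_Y \to \wedge^{t-1}H \otimes E$ has a resolution $0 \to G_m \to \cdots \to G_0$ with
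$$
G_i=\wedge^{l+t+i}H \otimes S^iE^{\vee} \otimes \det E^{\vee}.
$$
\end{lemma}

\begin{proof}
The left end of the complex $\mathcal{C}^t$ of \cite[Section A2.6]{Eisenbud95} is
$$
0 \longrightarrow G_m \longrightarrow \cdots \longrightarrow G_0 \longrightarrow \wedge^tH \otimes \sO_Y \longrightarrow \wedge^{t-1}H \otimes E.
$$
This is a complex of vector bundles of length $m+2$, and it has no homology in positive degrees wherever $\varphi$ is surjective. If it had such homology, we could localize at a generic point of the support and obtain homology of finite length over a local ring of depth at least $m+2$. This contradicts the acyclicity lemma \cite[Lemma 20.11]{Eisenbud95}.
\end{proof}

The terms of these resolutions are controlled by the next result. It is stated in \cite{LLP26} under the standing assumption $g \geq 2$, which plays no role in its proof.

\begin{proposition}[{Lee--Li--Park \cite[Proposition 3.1]{LLP26}}]\label{prop:LLP}
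If $A$ and $B$ are line bundles on $C$ with $H^1(C,A)=0$, then $H^q(C_l, S^iE_{l,B}^{\vee} \otimes S_{l,A})=0$ whenever $q>i \geq 0$.
\end{proposition}

\section{Graded Betti numbers and secant spaces}\label{sec:secant}

\noindent The goal of this section is to prove Theorems \ref{thm:main1} and \ref{thm:main2}. We begin with the vanishing statement on which the whole paper depends. Notice that it requires no positivity of $B$.

\begin{proposition}\label{prop:vanishing}
Let $B$ be a line bundle on $C$, and let $j \geq 1$ and $l \geq 0$.
\begin{enumerate}
\item If $j+l \geq g+1$, then $H^0(C_j \times C_l, \sN_{j,l}(\omega_C,B))=0$.
\item If $j \geq 2$ and $j+l \geq g+2$, then $H^1(C_j \times C_l, \sN_{j,l}(\omega_C,B))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sN:=\sN_{j,l}(\omega_C,B)$. By the Leray spectral sequence, it suffices to show that $\pr_{2,*}\sN=0$ in $(1)$, and that moreover $R^1\pr_{2,*}\sN=0$ in $(2)$. Locally on $C_l$, the direct images of $\sN$ are the cohomology sheaves of a complex $F^0 \to F^1 \to \cdots$ of free sheaves of finite rank, whose fiber at $\zeta$ has cohomology
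$$
H^i(C_j, N_{j,\omega_C(-\zeta)})=\wedge^{j-i}H^0(C, \omega_C(-\zeta)) \otimes S^iH^1(C, \omega_C(-\zeta)).
$$
Thus $F^0 \to F^1$ is injective on the fibers outside
$$
Y:=\{\zeta \in C_l \mid h^0(C, \omega_C(-\zeta)) \geq j\}.
$$
For general $\zeta$, we have $h^0(C, \omega_C(-\zeta))=\max\{g-l,0\}$. In $(1)$ this is at most $j-1$, so $Y \neq C_l$. Hence $F^0 \to F^1$ is injective, that is, $\pr_{2,*}\sN=0$.

In $(2)$ the general value is at most $j-2$, so $R^1\pr_{2,*}\sN$ is a torsion subsheaf of $F^1/F^0$. Every $\zeta \in Y$ is special and satisfies $h^0(\zeta) \geq l-g+1+j \geq 3$. By Lemma \ref{lem:special}, $Y$ has codimension at least $2$. Now $F^1/F^0$ has projective dimension at most $1$, so its associated points have codimension at most $1$, and it is locally free outside $Y$. It is therefore torsion free, and $R^1\pr_{2,*}\sN=0$.
\end{proof}

By \eqref{eq:push}, the case $j=1$ of $(1)$ contains the dual form of Green's theorem:
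\begin{equation}\label{eq:green}
H^0(C, \wedge^lM_L \otimes \omega_C)=0~~\text{ for $l \geq g$}.
\end{equation}
From now on, $p,n,s$ are as in \eqref{eq:ns}.

\begin{corollary}\label{cor:vanishing}
We have
$$
H^i(C_n, \wedge^jM_{n,L} \otimes N_{n,L})=0~~\text{ for $j \geq 0$ and $i \geq \max\{1, j-1\}$}.
$$
\end{corollary}

\begin{proof}
For $j=0$ this follows from \eqref{eq:kunneth}. If $j>s$ the bundle is zero, and if $j>n+1$ then $i>\dim C_n$. So let $1 \leq j \leq \min\{s,n+1\}$, and put $l:=s-j$. Then $d-j \geq 2g$, so $M_{j,L}$ is a vector bundle of rank $n+l$, and $\wedge^nM_{j,L} \otimes N_{j,L}=\wedge^lM_{j,L}^{\vee}$. Applying \eqref{eq:push} to both projections of $C_j \times C_n$, we get
$$
H^i(C_n, \wedge^jM_{n,L} \otimes N_{n,L})=H^i(C_j \times C_n, \sN_{j,n}(L,L))=H^i(C_j, \wedge^lM_{j,L}^{\vee}).
$$
By Serre duality and \eqref{eq:push}, the last group is dual to
$$
H^{j-i}(C_j, \wedge^lM_{j,L} \otimes N_{j,\omega_C})=H^{j-i}(C_j \times C_l, \sN_{j,l}(\omega_C,L)).
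$$
Here $j+l=s \geq g+2$ and $j-i \leq 1$, and $j-i=1$ forces $j \geq 2$. Proposition \ref{prop:vanishing} therefore applies.
\end{proof}

Next, we express $K_{p,2}(R_v)$ through the complete linear system. Consider the map
$$
\alpha \colon H^0(C, \wedge^nM_L \otimes L) \subseteq \wedge^nV \otimes V \xrightarrow{\,1 \otimes v\,} \wedge^nV.
$$

\begin{lemma}\label{lem:coker}
We have $K_{p,2}(R_v) \cong \coker \alpha$.
\end{lemma}

\begin{proof}
For $m \in \{n-1,n\}$, we have $r-1-m \geq s-2 \geq g$, so \eqref{eq:green} gives
\begin{equation}\label{eq:H1MW}
H^1(C, \wedge^mM_W \otimes L)^{\vee}=H^0(C, \wedge^{r-1-m}M_W \otimes \omega_C) \subseteq H^0(C, \wedge^{r-1-m}M_L \otimes \omega_C)=0.
\end{equation}
Let $\beta_m \colon H^0(C, \wedge^mM_W \otimes L) \to \wedge^mW$ be induced by $1 \otimes v$. By \eqref{eq:H1MW} for $m=n-1$ we have $K_{p,2}(R)=0$, and hence $K_{p,2}(R_v) \cong \coker \beta_{n-1}$ by \eqref{eq:les}. Since $v \notin C$, contraction with $v$ gives compatible exact sequences
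$$
0 \to \wedge^nM_W \to \wedge^nM_L \to \wedge^{n-1}M_W \to 0~~\text{ and }~~0 \to \wedge^nW \to \wedge^nV \to \wedge^{n-1}W \to 0.
$$
By \eqref{eq:H1MW} for $m=n$, the first one stays exact after tensoring with $L$ and taking global sections. The snake lemma yields an exact sequence
$$
\coker \beta_n \longrightarrow \coker \alpha \longrightarrow \coker \beta_{n-1} \longrightarrow 0.
$$
It remains to see that the first map is zero. Choose $f \in V$ with $v(f)=1$. For $\tau \in \wedge^nW$, the Koszul differential of $f \wedge \tau$ lies in $H^0(C, \wedge^nM_L \otimes L)$, and $\alpha$ sends it to $\pm \tau$. Thus the image of $\alpha$ contains $\wedge^nW$.
\end{proof}

All the Euler characteristics that we need come from one generating function. For $B=\omega_C$ it is computed in the proof of \cite[Proposition 3.5]{LLP26}, and the same calculation works for any $B$. We write $[P]_{\mu}$ for the coefficient of a monomial $\mu$ in a power series $P$, and we always put $y:=1+z$.

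\begin{lemma}\label{lem:HRR}
Let $A$ and $B$ be line bundles on $C$ with $a:=\deg A$ and $b:=\chi(B)$. For $l \geq 0$, we have
$$
(1+w)^b\sum_{i \geq 0}\chi(S^iE_{l,B}^{\vee} \otimes S_{l,A})(-w)^i=\big[y^{a+l-g}(1+wy)^{b-l-g}(1+wy^2)^g\big]_{z^l}.
$$
\end{lemma}

\begin{proof}
Let $x$ and $\theta$ be the usual divisor classes on $C_l$, so that $c_1(S_{l,A})=ax$ and $x^{l-j}\theta^j=j!\binom{g}{j}$. For power series $F$ and $T$, this gives
$$
\int_{C_l}F(x)e^{\theta T(x)}=\big[F(u)(1+uT(u))^g\big]_{u^l}.
$$
By \cite[Lemma VIII.2.5]{ACGH85}, we have $\ch(E_{l,B}^{\vee})=b+(l-b-\theta)e^x$. Hence the multiplicative characteristic class attached to an invertible power series $\Phi$ takes the value
$$
\Phi(0)^b\,\Phi(x)^{l-b}\,e^{-\theta\Phi'(x)/\Phi(x)}
$$
on $E_{l,B}^{\vee}$. With $\Phi(u)=(1+we^u)^{-1}$ this is $\sum_i \ch(S^iE_{l,B}^{\vee})(-w)^i$. With $\Phi(u)=u/(1-e^{-u})$ and $B=\omega_C$ it is the Todd class of $C_l$. For the product of these two classes, we find
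$$
1+uT(u)=u\left(\frac{1}{e^u-1}+\frac{we^u}{1+we^u}\right)=\frac{u(1+we^{2u})}{(e^u-1)(1+we^u)}.
$$
By Hirzebruch--Riemann--Roch, the left side of the assertion is therefore the residue at $u=0$ of
$$
\frac{e^{(a+l-g+1)u}(1+we^u)^{b-l-g}(1+we^{2u})^g}{(e^u-1)^{l+1}}\,du.
$$
Substituting $z=e^u-1$ gives the right side.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
Let $Z:=Z_n(v)$, and let $\sK_{\bullet}$ be the Koszul complex of \eqref{eq:cosection} tensored with $N_{n,L}$. Its term $\sK_j=\wedge^jM_{n,L} \otimes N_{n,L}$ is placed in cohomological degree $-j$. By Corollary \ref{cor:vanishing}, the only groups $H^i(C_n, \sK_j)$ with $i-j \geq -1$ that can be nonzero are $H^0(C_n, \sK_0)=\wedge^nV$ and
$$
H^0(C_n, \sK_1)=H^0(C \times C_n, \sN_{1,n}(L,L))=H^0(C, \wedge^nM_L \otimes L).
$$
These are equalities of subspaces of $V \otimes \wedge^nV$, so the differential between the two groups is $\alpha$. The hypercohomology spectral sequence and Lemma \ref{lem:coker} give
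\begin{equation}\label{eq:hyper}
\mathbf{H}^0(C_n, \sK_{\bullet}) \cong K_{p,2}(R_v)~~\text{ and }~~\mathbf{H}^i(C_n, \sK_{\bullet})=0~~\text{ for $i>0$}.
\end{equation}
The homology sheaves of $\sK_{\bullet}$ are supported on $Z$, and the zeroth one is $N_{n,L}|_Z$. If $Z$ is finite, they have no higher cohomology. If $Z$ has codimension $s$, then $\sK_{\bullet}$ is a resolution of $N_{n,L}|_Z$. In both cases,
$$
K_{p,2}(R_v) \cong H^0(Z, N_{n,L}|_Z).
$$
As $Z_2(v)=\emptyset$, we get $K_{0,2}(R_v)=0$. We already know that $K_{0,q}(R_v)=0$ for $q \geq 3$. Hence $R_v$ is generated by $1$ over $\Sym W$, and so it is the homogeneous coordinate ring of $X_v$.

Suppose now that $Z$ is empty or has codimension $s$. Then $\sK_{\bullet}$ has no hypercohomology in negative degrees either. Since $\sK_j=\wedge^{s-j}M_{n,L}^{\vee}$, it follows from \eqref{eq:hyper} that
$$
\kappa_{p,2}(X_v)=\sum_{l=0}^s(-1)^{s-l}\chi(\wedge^lM_{n,L}^{\vee}).
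$$
In the Grothendieck group, $[M_{n,L}^{\vee}]=(r+1)-[E_{n,L}^{\vee}]$. Lemma \ref{lem:HRR} with $A=\sO_C$ and $B=L$ thus gives
$$
\sum_{l}\chi(\wedge^lM_{n,L}^{\vee})w^l=(1+w)^{r+1}\sum_i\chi(S^iE_{n,L}^{\vee})(-w)^i=\big[y^{n-g}(1+wy)^{s-g}(1+wy^2)^g\big]_{z^n}.
$$
The outer expressions are polynomials in $w$, so we may put $w=-1$. We obtain
$$
\kappa_{p,2}(X_v)=\big[z^sy^{n-g}(1+y)^g\big]_{z^n}=\sum_{j=0}^g\binom{g}{j}\binom{n-j}{n-s}.
$$
This proves Theorem \ref{thm:main2}. Finally, $M_{n,L}^{\vee}$ is generated by $V^{\vee}$, so $Z_n(v)$ is empty or has codimension $s$ for general $v$. Theorem \ref{thm:main1} follows.
\end{proof}

\begin{remark}\label{rem:range}
The range of $p$ in Theorem \ref{thm:main1} cannot be enlarged in general. Take $g=2$, $d=9$, and $p=d-2g-2=3$. The sum in the theorem is $25$, while \eqref{eq:difference} shows that $\kappa_{3,2}(X_v) \geq 26$.
\end{remark}

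\section{Graded Betti numbers and rank two bundles}\label{sec:ranktwo}

\noindent We now prove Theorem \ref{thm:main3} and Corollary \ref{cor:elliptic}. We use the classical dictionary between secant spaces and the extension \eqref{eq:extension}, for which we refer to Lange--Narasimhan \cite{LN83} and Bertram \cite{Bertram92}: by Serre duality, $v \in \langle \zeta \rangle$ if and only if the inclusion $L(-\zeta) \to L$ lifts to $\sE_v$.

Let $\rho \colon C^s \to C_s$ be the quotient map, and let $\Delta \subseteq C^s$ be the sum of the pairwise diagonals. For a vector bundle $\sE$ on $C$, the symmetric group acts on $\sE^{\boxtimes s}$ and preserves the subsheaf $\sE^{\boxtimes s}(-\Delta)$. We denote by $\sP(\sE)$ the alternating part of $\rho_*(\sE^{\boxtimes s}(-\Delta))$.

\begin{proposition}\label{prop:ranktwo}
For every $v$ with $\rk(v) \geq 3$ and every $0 \leq p \leq d-2g-3$, we have
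$$
K_{p,2}(X_v)^{\vee} \cong H^0(C_s, \sP(\sE_v)).
$$
In particular, $\kappa_{p,2}(X_v)$ depends only on the isomorphism class of the vector bundle $\sE_v$.
\end{proposition}

\begin{proof}
We identify $\wedge^nV^{\vee}=\wedge^sV$ and $\wedge^nM_L^{\vee}=\wedge^{s-1}M_L \otimes L$. Under Serre duality, the transpose of $\alpha$ is then, up to a nonzero scalar, the composition
\begin{equation}\label{eq:transpose}
\wedge^sV \longrightarrow H^0(C, \wedge^{s-1}M_L \otimes L) \xrightarrow{\,\cup v\,} H^1(C, \wedge^{s-1}M_L \otimes \omega_C)
\end{equation}
of the Koszul differential and the cup product with the class of \eqref{eq:extension}. By Lemma \ref{lem:coker}, its kernel is $K_{p,2}(X_v)^{\vee}$.

Filter $\sE_v^{\boxtimes s}$ by the number of factors lying in $\omega_C$. Twisting by $\sO(-\Delta)$, applying $\rho_*$, and taking alternating parts are exact operations. We thus get a filtration $\sP(\sE_v)=\sP_0 \supseteq \sP_1 \supseteq \cdots \supseteq \sP_{s+1}=0$ with
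$$
\sP_j/\sP_{j+1}=\sigma_*\sN_{j,s-j}(\omega_C,L),
$$
where $\sigma \colon C_j \times C_{s-j} \to C_s$ is the addition map, which is finite. Since $s \geq g+2$, Proposition \ref{prop:vanishing} gives $H^0(\sP_2)=H^1(\sP_2)=H^0(\sP_1/\sP_2)=0$. Hence $H^0(\sP_0)=H^0(\sP_0/\sP_2)$ is the kernel of the connecting map
$$
\delta \colon \wedge^sV=H^0(\sP_0/\sP_1) \longrightarrow H^1(\sP_1/\sP_2).
$$
To identify $\delta$, put $\sQ:=(\sE_v \boxtimes N_{s-1,L})(-D_{1,s-1})$, which sits in an exact sequence
\begin{equation}\label{eq:Q}
0 \longrightarrow \sN_{1,s-1}(\omega_C,L) \longrightarrow \sQ \longrightarrow \sN_{1,s-1}(L,L) \longrightarrow 0
\end{equation}
on $C \times C_{s-1}$. Projecting the last $s-1$ factors of $\sE_v^{\boxtimes s}$ to $L$ defines a map $\sP_0/\sP_2 \to \sigma_*\sQ$. It is the identity on $\sP_1/\sP_2$, and on the quotients it is the natural inclusion $N_{s,L} \to \sigma_*\sN_{1,s-1}(L,L)$. On global sections, this inclusion is the first map in \eqref{eq:transpose}. The direct image of \eqref{eq:Q} on $C$ is \eqref{eq:extension} tensored with $\wedge^{s-1}M_L$, and there are no higher direct images. So the connecting map of \eqref{eq:Q} is the second map in \eqref{eq:transpose}. Therefore $\delta$ is the composition \eqref{eq:transpose}.
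\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Put $A:=L \otimes \omega_C^{-1}(-2\xi)$ and $B:=\omega_C(\xi)$, and set
$$
a:=\deg A,\qquad b:=h^0(C,B)=\chi(B)=g+k-1,\qquad m:=b-s,\qquad e:=d-2g-k+1.
$$
These numbers satisfy
\begin{equation}\label{eq:numbers}
a-g+m=e-s,\qquad e+m+1=n,\qquad e+g=r+1-k.
\end{equation}

The inclusion $L(-\xi) \to L$ lifts to $\sE_v$. The lift vanishes nowhere, since otherwise $v$ would lie in the span of a proper subdivisor of $\xi$. Its cokernel is therefore $B$. By condition $(1)$ we have $H^1(C,A)=0$, so
$$
\sE_v \cong B \oplus L(-\xi).
$$
Consequently $\sP(\sE_v)$ is the direct sum of the sheaves $\sigma_*\sN_{t,s-t}(B,L(-\xi))$ for $0 \leq t \leq s$. As $B$ is effective, $L(-\xi)=A \otimes B$ is nonspecial and has $e+g$ independent sections. Proposition \ref{prop:ranktwo} now gives
\begin{equation}\label{eq:sum}
\kappa_{p,2}(X_v)=\binom{e+g}{s}+\sum_{t=1}^sh_t,~~\text{ where }~~h_t:=h^0(C_{s-t}, \sF_{s-t,B}^t \otimes N_{s-t,L(-\xi)}).
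\end{equation}

Fix $1 \leq t \leq s$, and put $l:=s-t$. We claim that
\begin{equation}\label{eq:ht}
h_t=\sum_{0 \leq j \leq m}\binom{g}{j}\binom{m-j+t}{t}\binom{e-t}{s-j-t}.
\end{equation}
If $m<0$, then $t>b-l$, so the torsion free sheaf $\sF_{l,B}^t$ has rank zero and both sides vanish. Assume that $m \geq 0$. Since $s \geq l+1$ and $s \geq g+2$, we have
$$
m+2 \leq \min\{g+k-l,\ k-1\}.
$$
The evaluation map $H^0(C,B) \otimes \sO_{C_l} \to E_{l,B}$ fails to be surjective at $\zeta$ exactly when $H^1(C,B(-\zeta)) \neq 0$. This means that $l \geq k$ and $\zeta \in \lvert \xi+\zeta' \rvert$ for some $\zeta' \in C_{l-k}$. The nonspecial divisors $\zeta$ of this kind form a set of dimension at most $(l-k)+(l-g)$, hence of codimension at least $g+k-l$. If $\zeta$ is special, then so is $\xi$, and $h^0(\xi) \leq 2$ by condition $(2)$. Write $h^0(\zeta)=h^0(\xi)+c$. By Lemma \ref{lem:special}, $\zeta'$ varies in a set of dimension at most $l-k-c$, while $\dim \lvert \xi+\zeta' \rvert \leq c+1$. So the special divisors $\zeta$ of this kind form a set of codimension at least $k-1$.

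The degeneracy locus thus has codimension at least $m+2$. By Lemma \ref{lem:BR}, the sheaf $\sF_{l,B}^t \otimes N_{l,L(-\xi)}$ has a resolution whose $i$-th term is
$$
\wedge^{s+i}H^0(C,B) \otimes S^iE_{l,B}^{\vee} \otimes S_{l,A}~~\text{ for $0 \leq i \leq m$}.
$$
By Proposition \ref{prop:LLP}, the $i$-th term has no cohomology in degrees greater than $i$. The resolved sheaf therefore has no higher cohomology, and $h_t$ is its Euler characteristic. Using $\binom{b}{s+i}=\binom{b}{m-i}$ and Lemma \ref{lem:HRR}, we find
$$
h_t=\big[y^{a+l-g}(1+wy)^{b-l-g}(1+wy^2)^g\big]_{z^lw^m}.
$$
Since $1+wy^2=(1+wy)+wyz$, this becomes
$$
h_t=\sum_{j=0}^g\binom{g}{j}\big[y^{a+l-g}(wyz)^j(1+wy)^{b-l-j}\big]_{z^lw^m}=\sum_{0 \leq j \leq m}\binom{g}{j}\binom{b-l-j}{m-j}\binom{a+l-g+m}{l-j}.
$$
In view of \eqref{eq:numbers} and $b-l=m+t$, this is \eqref{eq:ht}.

For $0 \leq j \leq \min\{m,g\}$, the Chu--Vandermonde identity gives
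$$
\sum_{t=0}^{s-j}\binom{m-j+t}{t}\binom{e-t}{s-j-t}=\binom{e+m+1-j}{s-j}=\binom{n-j}{s-j},
$$
and the term with $t=0$ is $\binom{e}{s-j}$. Substituting into \eqref{eq:sum} and expanding $\binom{e+g}{s}$, we conclude that
$$
\kappa_{p,2}(X_v)=\sum_{j=0}^g\binom{g}{j}\binom{e}{s-j}+\sum_{0 \leq j \leq m}\binom{g}{j}\left(\binom{n-j}{s-j}-\binom{e}{s-j}\right).
$$
By \eqref{eq:numbers}, we have $j \leq m$ if and only if $n-j>e$. This is the asserted formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
Here $r=d-1$ and $s=d-n$. We will use the identity
$$
\binom{n}{d-n}+\binom{n-1}{d-n-1}=\frac{d}{n}\binom{n}{d-n}.
$$
If $2k<d$, then both conditions of Theorem \ref{thm:main3} hold, and its formula is the stated one.

Suppose that $2k \geq d$. A line subbundle of $\sE_v$ other than $\omega_C=\sO_C$ is a lift of $L(-\zeta)$ for a divisor $\zeta$ with $v \in \langle \zeta \rangle$, so it has degree at most $d-k \leq d/2$. Thus $\sE_v$ is semistable. For $n<d/2$, the scheme $Z_n(v)$ is empty, so $\kappa_{n-2,2}(X_v)=0$, in agreement with the stated formula. For $n>d/2$, each point of $Z_n(v)$ comes from a nonzero map $G \to \sE_v$ with $G \in \Pic^{d-n}(C)$. By semistability, $\dim \Hom(G, \sE_v)=2n-d$. Hence $\dim Z_n(v) \leq 2n-d$, which is the expected dimension. For $n=d/2$, the points of $Z_n(v)$ come from line subbundles of degree $d/2$, and there are at most two of these unless $\sE_v \cong G \oplus G$. Outside the exceptional case, $Z_n(v)$ is therefore empty or of the expected dimension, and the proof of Theorem \ref{thm:main2} gives the stated value.

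Now let $\sE_v \cong G \oplus G$ and $n=s=d/2$, so that $\deg G=s$. A generator of $\wedge^sH^0(C,G)$ is an alternating section of $G^{\boxtimes s}$. It vanishes exactly on $\Delta$ and on the fiber over $G$ of the sum map $C^s \to \Pic^s(C)$, and comparing degrees on a coordinate curve shows that all multiplicities are one. Thus $G^{\boxtimes s}(-\Delta)$ is the pullback of a line bundle of degree one under the sum map. As this map has connected fibers, our section spans $H^0(C^s, G^{\boxtimes s}(-\Delta))$. It follows that $H^0(C_s, \sP(\sE_v)) \cong S^s\nC^2$, and Proposition \ref{prop:ranktwo} gives $\kappa_{n-2,2}(X_v)=d/2+1$.

Finally, Green's $K_{p,1}$-theorem says that a nondegenerate variety of codimension $c$ which is not of minimal degree has $K_{p,1}=0$ for $p \geq c$ (see \cite[Theorem 3.c.1]{Green84}, and \cite{NP94} for varieties that need not be linearly normal). It applies to $X_v$ with $c=d-3$.
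\end{proof}

\begin{remark}
Exceptional centers exist for every even $d \geq 6$. Indeed, choose $G$ with $G^2 \cong L$ and a base point free pencil in $\lvert G \rvert$. The pencil gives an extension $0 \to \sO_C \to G \oplus G \to L \to 0$, whose class $v$ has rank $d/2$. A general point of $\nP^{d-1}$ has the same rank but a different Betti table. For $d=6$, the ideal of the general projection in $\nP^4$ needs two cubic generators, and that of an exceptional projection needs four.
\end{remark}

\end{document}
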